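\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[a4paper,tmargin=35mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
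\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kr}{\mathfrak{r}}
\newcommand{\cl}{\overline}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\title[Exact direct products without quasi-compactness]{Exact direct products and projective quasi-coherent sheaves without quasi-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a quasi-separated scheme has enough projective quasi-coherent sheaves if and only if it is an open subscheme of an affine scheme that is stable under specialization. For locally noetherian schemes and for finite-dimensional ones, this is also equivalent to the exactness of direct products. In general, exactness is strictly weaker. For reduced quasi-separated schemes, we show that it holds precisely when the quasi-coherent sheaves are the almost modules attached to an idempotent ideal of functions. These results extend Kanda's theorem on divisorial noetherian schemes. The main step is a construction of global sections as traces.
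\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quasi-coherent sheaves on a scheme $X$ form a Grothendieck category $\QCoh X$. Such a category may lack two familiar properties of module categories:
\begin{itemize}
\item direct products are exact (condition Ab4*), and
\item there are enough projectives.
\end{itemize}
The second property implies the first. The converse fails for general Grothendieck categories (\cite[Example~4.2]{Roo06}), and even for locally finitely presented ones (\cite{MPSV}).

The failure of Ab4* for $\QCoh X$ was observed by Roos for punctured spectra of regular local rings of dimension at least two (\cite{Roo66}), and by Keller for the projective line (see \cite[Example~4.9]{Kra}). Kanda \cite[Theorem~1.1]{Kan} proved that, for a noetherian scheme with an ample family of invertible sheaves, each of the two properties is equivalent to affineness. This is the most general criterion that we know of in the literature. In related work, upper bounds for the nonvanishing of derived products are given in \cite{HX,Pos}, and the exact bound for products of doubled affine lines is found in \cite{ZD}.

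All these schemes are quasi-compact. We study the problem for arbitrary quasi-separated schemes. Here affineness is no longer the answer, and the two properties are no longer equivalent. We write $\cl U$ for the scheme-theoretic closure of a quasi-compact open subscheme $U$.

\begin{Theorem}[Theorem~\ref{thm:proj}]\label{intro:proj}
For a quasi-separated scheme $X$, the following are equivalent:
\begin{enumerate}
\item $\QCoh X$ has exact direct products, and every nonempty set of points of $X$ that is totally ordered by specialization has a common specialization.
\item There are enough projectives in $\QCoh X$.
\item $\cl U$ is affine for every quasi-compact open $U\subset X$.
\item $X$ is isomorphic to an open subscheme of an affine scheme that is stable under specialization.
\end{enumerate}
The second half of \textup{(1)} can be omitted if $X$ is locally noetherian, quasi-compact, or of finite Krull dimension.
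\end{Theorem}

For quasi-compact $X$, condition (3) says that $X$ is affine, so Kanda's theorem is a special case. We also determine the supports of all projective objects (Theorem~\ref{thm:support}). In the locally noetherian case, a single nonzero projective object turns out to be enough. The absence of such objects was known for certain schemes; see \cite{ES}.

\begin{Corollary}[Corollary~\ref{cor:noeth}]
For a nonempty connected locally noetherian scheme $X$, the following are equivalent:
\begin{enumerate}
\item $\QCoh X$ has exact direct products.
\item There are enough projectives in $\QCoh X$.
\item There is a nonzero projective object in $\QCoh X$.
\item $H^1(X,\cF)=0$ for every $\cF\in\QCoh X$.
\item Every irreducible component of $X$ is affine.
\end{enumerate}
\end{Corollary}

The condition on specializations cannot be omitted in general: there is a separated integral scheme with exact direct products and no nonzero projective quasi-coherent sheaf (Example~\ref{ex:val}). The explanation comes from almost ring theory \cite{GR}. We call $X$ \emph{almost affine} if $X\cong\Spec A\setminus V(I)$ for a ring $A$ and an ideal $I=I^2$ such that restriction to $X$ induces an equivalence
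\[
\frac{\Mod A}{\Mod(A/I)}\isoto\QCoh X.
\]
Suppose that $X$ is \emph{Lindel\"of}, that is, a countable union of affine open subschemes. Then this requirement on $(A,I)$ is elementary: every element of $I$ must lie in $\bigcap_nJ^n$ for some finitely generated ideal $J\subset I$ (Proposition~\ref{prop:explicit}).

\begin{Theorem}[Theorem~\ref{thm:exact}]\label{intro:exact}
For a quasi-separated scheme $X$, consider the conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is almost affine.
\item The global functions that annihilate $H^1(X,\cF)$ for all $\cF\in\QCoh X$ have no common zero.
\item $\QCoh X$ has exact direct products.
\item $\cl U$ is almost affine for every quasi-compact open $U\subset X$.
\end{enumerate}
Then \textup{(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)}, and \textup{(a)} holds if and only if $\QCoh X$ satisfies Ab4* and Ab6. All four conditions are equivalent if $X$ is reduced, locally noetherian, quasi-compact, or of finite Krull dimension. The last three are equivalent if $X$ is Lindel\"of.
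\end{Theorem}

\begin{Remark}
Section~\ref{sec:ex} shows the limits of these statements. Theorem~\ref{intro:proj} is false without quasi-separatedness, even for quasi-compact integral schemes. Each of the three implications in Theorem~\ref{intro:exact} is strict for some separated scheme. Thus, outside the five classes listed there, we obtain sufficient conditions and a necessary condition for Ab4*, but not a characterization.
\end{Remark}

As in \cite{Kan}, we use the Gabriel--Popescu embedding, and we are guided by Roos' description \cite{Roo65} of the Grothendieck categories satisfying Ab4* and Ab6. In our setting there is no supply of invertible sheaves or noetherian objects. Instead, we prove that $\cO_X$ itself is a generator in the relevant cases, by taking traces of morphisms that are locally of finite rank.

\section{Projective morphisms and almost affine schemes}

\subsection{Preliminaries}

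\begin{Convention}\leavevmode
\begin{enumerate}
\item Rings are commutative with identity. \emph{Almost all} means all but finitely many.
\item Sheaves and subsheaves are quasi-coherent unless stated otherwise, and their limits are formed in $\QCoh X$. We write $\Gamma$ for $\Gamma(X,-)$. A \emph{function} is an element $f\in\Gamma(\cO_X)$. Its value in the residue field $k(x)$ is $f(x)$, and $X_f$ is the locus where $f(x)\neq0$.
\item A scheme satisfies the \emph{chain condition} if every nonempty set of points that is totally ordered by specialization has a common specialization. This holds if the scheme has finite Krull dimension, or if the closure of every point is quasi-compact. It passes to closed subschemes.
\end{enumerate}
\end{Convention}

\begin{Remark}\label{rem:standard}
We use the following standard facts. Let $X$ be quasi-separated and let $j\colon U\to X$ be the inclusion of a quasi-compact open subscheme.
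\begin{enumerate}
\item Every sheaf $\cF$ on $U$ is the directed union of its subsheaves of finite type, and $\cF(U)_g=\cF(U_g)$ for $g\in\cO(U)$ (\cite[Tags 01PG, 01P7]{Stacks}).
\item The functor $j_*$ preserves quasi-coherence and direct limits. For a sheaf $\cE$ on $X$ and a subsheaf $\cN\subset\cE|_U$, let $\cN^+\subset\cE$ be the preimage of $j_*\cN$. Then $\cN^+|_U=\cN$, and $\cN\mapsto\cN^+$ preserves directed unions. Hence, for $x\in X$, every $t\in\cE_x$ generates the stalk of a subsheaf, and $\cE$ is the directed union of its subsheaves with finitely generated stalk at $x$.
\item The closure of the image of a quasi-compact morphism consists of the specializations of points of the image (\cite[Tag 02JQ]{Stacks}). The closed subscheme $\cl U$ is defined by
\[
\cK_U:=\Ker(\cO_X\to j_*\cO_U),
\]
and it contains $U$ as a dense open subscheme.
\item For an affine morphism $\pi\colon Y\to X$, the functor $\pi_*$ is exact and faithful and preserves limits. Hence Ab4* passes from $\QCoh X$ to $\QCoh Y$.
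\end{enumerate}
\end{Remark}

We need two results on Grothendieck categories. The first is stated only in the case that we use. The second may serve as the definition of Ab6.

\begin{Theorem}[Gabriel--Popescu \cite{PG}]\label{thm:GP}
Suppose that $\cO_X$ is a generator of $\QCoh X$, and put $A:=\Gamma(\cO_X)$. Then $T:=-\otimes_A\cO_X$ is exact, its right adjoint $\Gamma$ is fully faithful, and $T$ induces an equivalence $(\Mod A)/\Ker T\isoto\QCoh X$.
\end{Theorem}

\begin{Theorem}[{Roos \cite[Theorem~1]{Roo67}}]\label{thm:Ab6}
Call a subobject $N\subset M$ \emph{relatively finite} if every directed family of subobjects with sum $M$ has a member containing $N$. A Grothendieck category satisfies Ab6 if and only if every object is the sum of its relatively finite subobjects.
\end{Theorem}

\subsection{Projective morphisms}

\begin{Definition}
A morphism $\cE\to\cG$ in $\QCoh X$ is \emph{projective} if it factors through every epimorphism onto $\cG$.
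\end{Definition}

A composite is projective as soon as one of its factors is, because epimorphisms are stable under pullback. Extensions of quasi-coherent sheaves are quasi-coherent, so $\Ext^1_{\QCoh X}(\cO_X,\cF)=H^1(X,\cF)$. Hence a function is projective as an endomorphism of $\cO_X$ if and only if it annihilates $H^1(X,\cF)$ for every $\cF$.

The epimorphisms in (2) below are Grothendieck's projective effacements \cite{Gro}.

\begin{Lemma}\label{lem:efface}
Let $\cG$ be a sheaf on a scheme $X$.
\begin{enumerate}
\item There is a set of epimorphisms $\cG_i\to\cG$ such that every morphism factoring through all of them is projective.
\item If $\QCoh X$ satisfies Ab4*, there is a projective epimorphism $\cE\to\cG$.
\item If $\pi\colon Y\to X$ is affine, then $\pi^*$ preserves projective morphisms, and hence projective objects.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Fix a generator $\cC$. Given an epimorphism $\cH\to\cG$, let $\Lambda\subset\Hom(\cC,\cG)$ be the set of morphisms that lift to $\cH$. Then $\cC^{(\Lambda)}\to\cG$ is an epimorphism that factors through $\cH$. The possible $\Lambda$ form a set.

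(2) Let $\cE$ be the fiber product of all $\cG_i$ over $\cG$. The morphism $\cE\to\cG$ is a pullback of the epimorphism $\prod_i\cG_i\to\prod_i\cG$.

(3) Let $\cE\to\cG$ be projective and let $\cH\to\pi^*\cG$ be an epimorphism. Since $\pi_*$ is exact, $\cE\to\cG\to\pi_*\pi^*\cG$ lifts to $\pi_*\cH$. Now use adjunction.
\end{proof}

Let $\kappa_x$ be the direct image of the structure sheaf under $\Spec k(x)\to X$. Morphisms $\cF\to\kappa_x$ correspond to linear maps $\cF_x\to k(x)$.

\begin{Lemma}\label{lem:span}
Let $X$ be quasi-separated, let $p\colon\cE\to\kappa_x$ be projective, and let $s\in\cE_x$ satisfy $p(s)\neq0$. For every sheaf $\cF$ and every $t\in\cF_x$, there is a morphism $\phi\colon\cE\to\cF$ with $\cO_{X,x}\phi(s)=\cO_{X,x}t$.
\end{Lemma}

\begin{proof}
We may assume that $t\neq0$ and, passing to a subsheaf, that $t$ generates $\cF_x$. Choose $\lambda\colon\cF\to\kappa_x$ with $\lambda(t)=1$. The morphisms $c\lambda$, for $c\in k(x)$, define an epimorphism $\bigoplus_c\cF\to\kappa_x$, because $\lambda$ is nonzero on sections over each affine neighborhood of $x$. Lift $p$ to a morphism with components $\phi_c$. Since $\sum_cc\lambda\phi_c(s)=p(s)\neq0$, some $\lambda\phi_c(s)$ is nonzero. Then $\phi_c(s)$ generates $\cF_x$.
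\end{proof}

\begin{Lemma}\label{lem:suff}
Let $X$ be quasi-separated and let $\cG\to\cO_X$ be an epimorphism. If the functions $h$ for which $h\cdot\id_\cG$ is projective have no common zero, then $\QCoh X$ satisfies Ab4*.
\end{Lemma}

\begin{proof}
Lemma~\ref{lem:span}, applied to the composites $\cG\xrightarrow{h}\cG\to\cO_X\to\kappa_x$, shows that $\cG$ is a generator. Let $\cF'_i\to\cF_i$ be epimorphisms. For every $\psi\colon\cG\to\prod\cF_i$ and every $h$ as above, $h\psi$ lifts to $\prod\cF'_i$. The images of these $h\psi$ have sum $\prod\cF_i$.
\end{proof}

\subsection{Almost affine schemes}

\begin{Definition}
Let $I$ be an ideal of a ring $A$, let $X=D(I):=\Spec A\setminus V(I)$, and define $T\colon\Mod A\to\QCoh X$ by $TM:=\widetilde M|_X$. We call $(A,I)$ a \emph{presentation} of $X$ if $I=I^2$ and $T$ induces an equivalence $(\Mod A)/\Mod(A/I)\isoto\QCoh X$. A scheme is \emph{almost affine} if it is isomorphic to one with a presentation.
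\end{Definition}

\begin{Remark}\label{rem:almost}
Let $(A,I)$ be a presentation of $X$. The right adjoint of $T$ is $\Gamma$. Thus $T\Gamma\cong\id$, and $I$ annihilates the kernel and cokernel of $M\to\Gamma TM$. Since $\Mod(A/I)$ is closed under direct products, $T$ also has a left adjoint $L$, with $\id\cong TL$. In particular $T$ preserves all limits and colimits, and $\QCoh X$ satisfies Ab4* and Ab6. See \cite[Sections 2.1 and 2.3]{Kan}.
\end{Remark}

\begin{Lemma}\label{lem:almost}
Let $(A,I)$ be a presentation of $X$.
\begin{enumerate}
\item Every ideal of $A$ with no common zero on $X$ contains $I$.
\item Every sheaf $\cF$ is generated by $I\Gamma(\cF)$. For every epimorphism $\cG\to\cF$, the image of $\Gamma(\cG)$ contains $I\Gamma(\cF)$.
\item If $Z_1,Z_2,\ldots$ is a locally finite family of closed subschemes of $X$ and $f\in I$, then $f|_{Z_n}=0$ for almost all $n$.
\item If $X$ satisfies the chain condition, or if $\QCoh X$ has enough projectives, then $X$ is stable under specialization in $\Spec A$.
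\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Such an ideal $\kb$ satisfies $T(A/\kb)=0$.

(2) We have $T\Gamma(\cF)=\cF$, and $T$ annihilates both $\Gamma(\cF)/I\Gamma(\cF)$ and the cokernel of $\Gamma(\cG)\to\Gamma(\cF)$.

(3) Let $\cC_m$ be the intersection of the ideal sheaves of the $Z_n$ with $n\geq m$. By local finiteness, the $\cC_m$ are quasi-coherent and their union is $\cO_X$. The ideal $\kc_m:=\Ker(A\to\Gamma(\cO_X/\cC_m))$ satisfies $T\kc_m=\cC_m$. So $\bigcup_m\kc_m$ has no common zero on $X$, and it contains $f$ by (1).

(4) Suppose that $\kp\subset\kq$ are primes with $\kp\in X$ and $I\subset\kq$.

Assume the chain condition. Then the union of a nonempty chain of primes belonging to $X$ specializes to a point of $X$, and so belongs to $X$. By Zorn's lemma, some $\kr\in X$ is maximal subject to $\kp\subset\kr\subset\kq$. Choose $f\in I\setminus\kr$ and a prime $\kq'\subset\kq$ minimal over $\kr+Af$. The maximality of $\kr$ gives $I\subset\kq'$. In the local domain $B:=(A/\kr)_{\kq'}$, the element $f$ is a nonzero nonunit. The kernel of $A\to B/f^2B$ has radical $\kq'$, so it contains $f$ by (1). Thus $f\in f^2B$, which is impossible.

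Now let $\cP\in\QCoh X$ be projective. The $A$-module $M:=L\cP$ is projective since $T$ is exact. Moreover $M=IM$, since $\Hom(M,M/IM)=\Hom(\cP,0)=0$. The module $M_\kq$ is free (\cite{Kap}) and equals $\kq M_\kq$, so it is zero. Hence $\cP_\kp\cong M_\kp=0$. Therefore $\cO_X$ is not a quotient of a projective object.
\end{proof}

\begin{Proposition}\label{prop:explicit}
Let $I$ be an ideal of a ring $A$, and consider the condition
\begin{equation}\tag{$*$}\label{star}
\text{every $f\in I$ lies in $\textstyle\bigcap_{n\geq1}J^n$ for some finitely generated ideal $J\subset I$.}
\end{equation}
If \eqref{star} holds, then $(A,I)$ is a presentation of $X:=D(I)$. The converse holds if $X$ is Lindel\"of.
\end{Proposition}

\begin{proof}
Assume \eqref{star}. Clearly $I=I^2$. Take $f$ and $J$ as in \eqref{star}, and put $W:=D(J)$. If a module $M$ satisfies $\widetilde M|_W=0$, then each of its elements is annihilated by a power of $J$, so $fM=0$. In particular $\Ker T=\Mod(A/I)$.

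Let $\cF$ be a sheaf on $X$, and let $W'\subset X$ be a quasi-compact open set containing $W$. The map $\cF(W')\to\cF(W)$ becomes bijective after inverting any $g\in J$, because both sides become $\cF(D(g))$. So $f$ annihilates its kernel and cokernel. It follows that $f$ annihilates the kernel of $\Gamma(\cF)\to\cF(W)$. Given $t\in\cF(W)$, choose $t_{W'}\in\cF(W')$ extending $ft$. The section $ft_{W'}$ does not depend on this choice, so these sections glue to a global extension of $f^2t$. Hence $\Gamma(\cF)_f=\cF(W)_f=\cF(D(f))$ for all $f\in I$, that is, $T\Gamma(\cF)\isoto\cF$. An exact functor with a fully faithful right adjoint is a quotient functor (\cite[III.2, Proposition~5]{Gab}), so $(A,I)$ is a presentation.

Conversely, let $(A,I)$ be a presentation, and write $X=\bigcup_mD(J_m)$ with finitely generated ideals $J_1\subset J_2\subset\cdots\subset I$. For any exponents $n_m$, the closed subschemes $X\cap\Spec(A/J_m^{n_m})$ form a locally finite family in $X$. By Lemma~\ref{lem:almost}~(3), for each $f\in I$ there is therefore an $m$ such that $f$ restricts to zero on $X\cap\Spec(A/J_m^n)$ for all $n$. By Remark~\ref{rem:almost}, $If\subset\bigcap_nJ_m^n$. Since $I=I^2$, this proves \eqref{star}.
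\end{proof}

\section{Quasi-separated schemes}

Throughout this section, $X$ is a quasi-separated scheme.

\subsection{Construction of global sections}

We first exclude doubled points. For the doubled affine line, compare \cite{ZD}.

\begin{Lemma}\label{lem:sep}
If $\QCoh X$ satisfies Ab4*, then $X$ is separated.
\end{Lemma}

\begin{proof}
The diagonal $\Delta$ is a quasi-compact immersion. So it suffices to show that every specialization $z\in X\times X$ of a point $\Delta(x)$ lies in $\Delta(X)$. Choose a valuation ring $V$ and a morphism $(h_1,h_2)\colon\Spec V\to X\times X$ sending the generic point to $\Delta(x)$ and the closed point to $z$. The open subsets of $\Spec V$ are totally ordered, and the quasi-compact ones are principal. The equalizer of $h_1$ and $h_2$ is a quasi-compact subscheme containing the generic point, so it is $D(g)$ for some $0\neq g\in V$. We must show that $g$ is a unit.

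Glue two copies of $\Spec V$ along $D(g)$. We obtain an integral scheme $Y$ with $\Gamma(Y,\cO_Y)=V$, and $h_1,h_2$ define a morphism $\pi\colon Y\to X$. Let $U\subset X$ be an affine open set. The sets $h_1^{-1}(U)$ and $h_2^{-1}(U)$ are quasi-compact, and hence affine. The smaller of them lies in $D(g)$ because $U$ is separated, so $\pi^{-1}(U)$ is isomorphic to the larger. Thus $\pi$ is affine, and $\QCoh Y$ satisfies Ab4*.

Take a projective epimorphism $p\colon\cE\to\cO_Y$. As $Y_g=D(g)$ is affine, Remark~\ref{rem:standard}~(1) gives $s\in\Gamma(Y,\cE)$ with $p(s)=g^n$ for some $n$. Let $\cI_i\subset\cO_Y$ be generated by $g^{n+1}$ on the $i$th copy and by $1$ on the other. Then $\Gamma(Y,\cI_i)=g^{n+1}V$, and $p$ factors through the epimorphism $\cI_1\oplus\cI_2\to\cO_Y$. Hence $g^n\in g^{n+1}V$, and $g$ is a unit.
\end{proof}

\begin{Definition}
We call $X$ \emph{tame} if, for every $x\in X$, there are a quasi-compact open $U\subset X$ and an ideal sheaf $\cA\subset\cO_X$ such that $\cA_x=\cO_{X,x}$ and $\cA\cK_U=0$.
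\end{Definition}

\begin{Remark}\label{rem:tame}
Reduced schemes are tame: take $U\ni x$ and let $\cA$ be the radical ideal sheaf of $X\setminus U$. Locally noetherian schemes are tame: take $U\ni x$ and let $\cA$ be the annihilator of $\cK_U$. Also, $X$ is tame if $\cK_U=0$ for some $U$. This covers quasi-compact schemes and all schemes of the form $\cl U$.
\end{Remark}

\begin{Setting}\label{setting}
In the remainder of this subsection, we assume that $\QCoh X$ satisfies Ab4*. We also assume that $X$ is tame or that $\QCoh X$ satisfies Ab6.
\end{Setting}

The next lemma provides a substitute for subsheaves of finite type.

\begin{Lemma}\label{lem:small}
For every sheaf $\cE$ and every $t\in\cE_x$, there is a subsheaf $\cN\subset\cE$ with $\cN_x=\cO_{X,x}t$ that has the following property. If $W$ is an affine open subset or $W=X$, then every morphism $\phi\colon\cE|_W\to\cO_W^{(\Lambda)}$ maps $\cN|_W$ into a finite subsum.
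\end{Lemma}

\begin{proof}
The property passes to smaller subsheaves, so it is enough to arrange $t\in\cN_x$.

Suppose that $X$ is tame, and take $U$ and $\cA$ for $x$. We may enlarge $U$ so that $x\in U$. Choose a subsheaf $\cN_0\subset\cE|_U$ of finite type whose stalk contains $t$, and put $\cN:=\cA\cN_0^+$. Since $U\cap W$ is quasi-compact, almost all components of $\phi$ vanish on $\cN_0|_{U\cap W}$. These components map $\cN_0^+|_W$ into $\cK_U|_W$, and so they vanish on $\cN|_W$.

Suppose that Ab6 holds. Finite sums of relatively finite subobjects are relatively finite. So Theorem~\ref{thm:Ab6} gives a relatively finite $\cN\subset\cE$ with $t\in\cN_x$. The preimages $\cE_i\subset\cE|_W$ of the finite subsums have directed union $\cE|_W$. Then $\cE$ is the directed union of the $\cE_i^+$, where $\cE_i^+:=\cE_i$ if $W=X$. One of them contains $\cN$.
\end{proof}

We say that a morphism of sheaves is \emph{locally of finite rank} if its restriction to each affine open subset factors through a free sheaf of finite rank.

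\begin{Lemma}\label{lem:rank}
For every sheaf $\cG$ and every $t\in\cG_x$, there is a morphism $c\colon\cN\to\cG$, locally of finite rank, such that $\cN_x$ is generated by an element $n$ with $c(n)=t$.
\end{Lemma}

\begin{proof}
Take a projective epimorphism $u\colon\cE\to\cG$ and a preimage $n\in\cE_x$ of $t$. Apply Lemma~\ref{lem:small} to $n$ to obtain $\cN\subset\cE$, and put $c:=u|_\cN$. For an affine open $W$, the inclusion $W\to X$ is affine by Lemma~\ref{lem:sep}. Hence $u|_W$ is projective by Lemma~\ref{lem:efface}~(3), and so it factors through some $\cO_W^{(\Lambda)}$. Then $c|_W$ factors through a finite subsum.
\end{proof}

The following proof borrows an idea from Grothendieck's theory of nuclear operators: a composite of two such operators has a well-defined trace, even when a single one does not.

\begin{Lemma}\label{lem:gen}
$\cO_X$ is a generator of $\QCoh X$.
\end{Lemma}

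\begin{proof}
Let $\cF$ be a sheaf and let $0\neq t\in\cF_x$. We construct a global section whose germ is a unit multiple of $t$. We may assume that $t$ generates $\cF_x$.

Take a projective epimorphism $p\colon\cE\to\kappa_x$ and $s\in\cE_x$ with $p(s)=1$. Applying Lemma~\ref{lem:rank} twice, we obtain morphisms
\[
c\colon\cN\to\cE\quad\text{and}\quad c'\colon\cN'\to\cN\otimes\cF,
\]
locally of finite rank, and generators $n$ of $\cN_x$ and $n'$ of $\cN'_x$, such that $c(n)=s$ and $c'(n')=n\otimes t$. The tensor product of two nonzero cyclic modules over a local ring is nonzero, so $n'\neq0$. Lemma~\ref{lem:span} gives $\phi\colon\cE\to\cN'$ such that $\phi(s)$ generates $\cN'_x$. The morphism $d:=c'\phi\colon\cE\to\cN\otimes\cF$ is locally of finite rank.

On an affine open $W$, write
\[
c=\sum_i\lambda_i(-)\,e_i,\qquad d=\sum_j\mu_j(-)\,z_j.
\]
Here the sums are finite, $\lambda_i\colon\cN|_W\to\cO_W$, $\mu_j\colon\cE|_W\to\cO_W$, $e_i\in\cE(W)$, and $z_j\in(\cN\otimes\cF)(W)$. Define $\tau_W\in\cF(W)$ by
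\[
\tau_W:=\sum_i(\lambda_i\otimes1)(d(e_i))=\sum_{i,j}\mu_j(e_i)\,(\lambda_i\otimes1)(z_j)=\sum_j(\mu_jc\otimes1)(z_j).
\]
The first expression does not involve the decomposition of $d$, and the last does not involve that of $c$. So $\tau_W$ is independent of both, and the $\tau_W$ glue to a section $\tau\in\Gamma(\cF)$.

Let $x\in W$, and write $\phi(e_i)_x=\beta_in'$ with $\beta_i\in\cO_{X,x}$. Put $\gamma:=\sum_i\beta_i\lambda_i(n)$. Then $\phi(s)=\phi(c(n))=\gamma n'$, so $\gamma$ is a unit. Since $d(e_i)_x=\beta_i\,n\otimes t$, we have $\tau_x=\gamma t$.
\end{proof}

\begin{Proposition}\label{prop:core}
In Setting~\ref{setting}, $X$ has a presentation $(A,I)$ with $A=\Gamma(\cO_X)$.
\end{Proposition}

\begin{proof}
Let $I$ be the intersection of all ideals $\kb\subset A$ that have no common zero on $X$. We first show that $I$ has no common zero.

Let $x\in X$. By Lemma~\ref{lem:gen}, the source of a projective epimorphism onto $\cO_X$ is globally generated. Hence there is a projective function $f$ with $f(x)\neq0$. Let $\cN\subset\cO_X$ be given by Lemma~\ref{lem:small} for $t=1$, and choose $h\in\Gamma(\cN)$ with $h(x)\neq0$. For every $\kb$ as above, $f$ lifts along the epimorphism $\cO_X^{(\kb)}\to\cO_X$ to a morphism $\phi\colon\cO_X\to\cO_X^{(\kb)}$. Since $\phi(h)$ lies in a finite subsum, $fh\in\kb$. So $fh\in I$, and $x$ is not a common zero of $I$.

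It follows that $I^2$ has no common zero, and so $I=I^2$. Let $T=-\otimes_A\cO_X$, which is exact by Theorem~\ref{thm:GP}. A module $M$ satisfies $TM=0$ if and only if the annihilator of each of its elements has no common zero. Thus $\Ker T=\Mod(A/I)$.

It remains to show that the canonical morphism $q\colon X\to\Spec A$ is an isomorphism onto $D(I)$. For $f\in I$, the kernel and cokernel of the unit $A_f\to\Gamma T(A_f)=\cO(X_f)$ are $A_f$-modules annihilated by $f$. Hence $A_f=\cO(X_f)$. Next, let $U$ be an affine neighborhood of a point $x$. By Lemma~\ref{lem:gen}, the radical ideal sheaf of $X\setminus U$ has a global section $g$ with $g(x)\neq0$, and $X_g=U_g$ is affine. Therefore the products $fg$, with $f\in I$ and $X_g$ affine, have no common zero, and so they generate $I$. For each of them, $q^{-1}(D(fg))=X_{fg}$ is affine with coordinate ring $A_{fg}$. This proves the claim.
\end{proof}

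\subsection{Affine closures}

\begin{Lemma}\label{lem:closure}
Let $U\subset X$ be a quasi-compact open set such that $\cl U$ is almost affine. If $\cl U$ satisfies the chain condition, or if $\QCoh\cl U$ has enough projectives, then $\cl U$ is affine.
\end{Lemma}

\begin{proof}
Let $(A,I)$ be a presentation of $\cl U$. By Lemma~\ref{lem:almost}~(4) and Remark~\ref{rem:standard}~(3), $\cl U$ equals the closure of $U$ in $\Spec A$. So it is open and closed in $\Spec A$.
\end{proof}

We call an open subset $S\subset X$ \emph{pure} if, for every quasi-compact open $U\subset S$, the closure $\cl U$ is affine and contained in $S$. Part (2) of the next lemma is a sheaf version of the classical fact that countably generated pure ideals are projective.

\begin{Lemma}\label{lem:pure}
Let $S\subset X$ be pure and let $U\subset S$ be a quasi-compact open set.
\begin{enumerate}
\item There is a function $e$ on $X$, with $e|_U=1$, whose support is a quasi-compact subset of $S$. In particular, if $X$ is pure, then it is tame.
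\item There is a projective object $\cP\subset\cO_X$ whose support contains $U$ and is contained in $S$, and such that each stalk $\cP_x$ is $0$ or $\cO_{X,x}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose quasi-compact open sets $W,W'\subset S$ with $\cl U\subset W$ and $\cl W\subset W'$. On the affine scheme $Z:=\cl{W'}$, there is a function $g$ that restricts to $1$ on $\cl U$ and vanishes at every point of $Z\setminus W$. The quasi-compact set $Z\setminus W'$ has a quasi-compact open neighborhood inside $Z\setminus\cl W$, and some power $g^n$ is zero on that neighborhood. So the support of $g^n$ is quasi-compact, closed in $X$, and contained in $W'$. Let $e$ be the extension of $g^n|_{W'}$ by zero. Then $e\cK_{W'}=0$, which gives the assertion on tameness.

(2) Every function $e$ supported in a quasi-compact open $W\subset S$ is projective. Indeed, an epimorphism $\cG\to\cO_X$ splits after pullback to the affine scheme $\cl W$. So $1$ lifts to some $\sigma\in\cG(W)$, and $e\sigma$ extends by zero to a lift of $e$.

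Using (1), choose functions $e_0,e_1,\ldots$ with quasi-compact supports in $S$, such that $e_0|_U=1$ and $e_{n+1}=1$ near the support of $e_n$. Then $e_me_n=e_m$ for $m<n$. The sheaf $\cP:=\sum_ne_n\cO_X$ has the required stalks. Put $e_{-1}:=0$, and define
\[
\alpha\colon\cP\to\cO_X^{(\bbN)},\quad a\mapsto((e_n-e_{n-1})a)_n,
\qquad
\beta\colon\cO_X^{(\bbN)}\to\cP,\quad(a_n)_n\mapsto\sum_ne_{n+1}a_n.
\]
Then $\beta\alpha=\id_\cP$. The $n$th component of $\beta$ is unchanged by precomposition with the projective function $e_{n+2}$. Hence $\beta$ is projective, and so is $\id_\cP$.
\end{proof}

\subsection{Main results}

\begin{Theorem}[Theorem~\ref{intro:exact}]\label{thm:exact}
Consider the conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is almost affine.
\item The projective functions on $X$ have no common zero.
\item Ab4* holds in $\QCoh X$.
\item $\cl U$ is almost affine for every quasi-compact open $U\subset X$.
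\end{enumerate}
Then \textup{(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)}, and \textup{(a)} holds if and only if $\QCoh X$ satisfies Ab4* and Ab6. All four conditions are equivalent if $X$ is tame or of finite Krull dimension. The last three are equivalent if $X$ is Lindel\"of.
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b) follows from Lemma~\ref{lem:almost}~(2), and (b)$\Rightarrow$(c) from Lemma~\ref{lem:suff}. Under (c), the tame scheme $\cl U$ inherits Ab4*, so Proposition~\ref{prop:core} gives (d). That proposition and Remark~\ref{rem:almost} also give the assertion about Ab6.

\emph{The tame case.} Proposition~\ref{prop:core} gives (c)$\Rightarrow$(a), so it suffices to prove (d)$\Rightarrow$(b). Let $x\in X$, and take $U$ and $\cA$ as in the definition of tameness. Then $x\in\cl U$, and $\cA$ is a sheaf on $\cl U$. Let $(A,I)$ be a presentation of $\cl U$. By Lemma~\ref{lem:almost}~(2), there is $h\in\Gamma(\cA)$ with $h(x)\neq0$. Multiplication by $h$ defines morphisms $\cF/\cK_U\cF\to\cF$, natural in $\cF\in\QCoh X$. Choose $f\in I$ with $f(x)\neq0$, and let $hf\in\Gamma(\cO_X)$ be its image under $\cO_{\cl U}\to\cO_X$. For every epimorphism $\cG\to\cO_X$, the element $f$ lifts to $\Gamma(\cG/\cK_U\cG)$, so $hf$ lifts to $\Gamma(\cG)$. Thus $hf$ is projective, and it does not vanish at $x$.

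\emph{The finite-dimensional case.} If (d) holds, then $X$ is pure by Lemma~\ref{lem:closure}, and hence tame by Lemma~\ref{lem:pure}~(1).

\emph{The Lindel\"of case.} We prove (d)$\Rightarrow$(b). Let $x\in X$, and cover $X$ by quasi-compact open sets $U_0\subset U_1\subset\cdots$ with $x\in U_0$. Put $Z_n:=\cl{U_n}$ and $\cO_n:=\cO_{Z_n}$. By Remark~\ref{rem:almost} and Proposition~\ref{prop:core}, $Z_n$ has a presentation $(A_n,I_n)$ with $A_n=\Gamma(\cO_n)$.

Take epimorphisms $\cG_i\to\cO_X$ as in Lemma~\ref{lem:efface}~(1), and put $\cG_{i,n}:=\cG_i/\cK_{U_n}\cG_i$. Let $\cE_n$ be the fiber product of all $\cG_{i,n}$ over $\cO_n$. It may be formed on $Z_n$ or on $Z_{n+1}$, by Remark~\ref{rem:standard}~(4). Since $\QCoh Z_n$ satisfies Ab4*, the morphism $\cE_n\to\cO_n$ is an epimorphism. The morphisms
\[
\cG_{i,n+1}\to\cG_{i,n}\times_{\cO_n}\cO_{n+1}
\]
are epimorphisms, because $\cK_{U_n}\cG_i\to\cK_{U_n}$ is one. Their fiber product over $\cO_{n+1}$ is $\cE_{n+1}\to\cE_n\times_{\cO_n}\cO_{n+1}$. This is a pullback of their direct product, so it is an epimorphism by Ab4* on $Z_{n+1}$. Hence $\cE_{n+1}\to\cE_n$ is an epimorphism. By Lemma~\ref{lem:almost}~(2) and (1), the image of $I_{n+1}\Gamma(\cE_{n+1})$ contains
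\[
I_{n+1}^2\Gamma(\cE_n)=(I_{n+1}A_n)\Gamma(\cE_n)\supset I_n\Gamma(\cE_n).
\]
Choose $\sigma_0\in I_0\Gamma(\cE_0)$ whose image in $A_0$ does not vanish at $x$, and lift it successively to $\sigma_n\in I_n\Gamma(\cE_n)$. The components of the $\sigma_n|_{U_n}$ glue to a function $f$ with $f(x)\neq0$, together with a lift of $f$ to each $\Gamma(\cG_i)$. So $f$ is projective.
\end{proof}

\begin{Theorem}[Theorem~\ref{intro:proj}]\label{thm:proj}
The following are equivalent:
\begin{enumerate}
\item Ab4* holds in $\QCoh X$, and $X$ satisfies the chain condition.
\item There are enough projectives in $\QCoh X$.
\item $\cl U$ is affine for every quasi-compact open $U\subset X$.
\item $X$ is isomorphic to an open subscheme of an affine scheme that is stable under specialization.
\end{enumerate}
If $X$ is locally noetherian, quasi-compact, or of finite Krull dimension, they are equivalent to Ab4* alone.
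\end{Theorem}

\begin{proof}
(1)$\Rightarrow$(3) and (2)$\Rightarrow$(3): In both cases Ab4* holds, so $\cl U$ is almost affine by Theorem~\ref{thm:exact}. Under (1), $\cl U$ inherits the chain condition. Under (2), $\QCoh\cl U$ has enough projectives by Lemma~\ref{lem:efface}~(3). Now apply Lemma~\ref{lem:closure}.

(3)$\Rightarrow$(2): For each $x$, Lemma~\ref{lem:pure}~(2) gives a projective object with stalk $\cO_{X,x}$ at $x$. These objects generate $\QCoh X$ by Lemma~\ref{lem:span}.

(3)$\Rightarrow$(1): Ab4* follows from (2). The chain condition holds because the closure of each point is quasi-compact.

(3)$\Rightarrow$(4): The scheme $X$ is tame by Lemma~\ref{lem:pure}~(1), and it satisfies (1). Apply Theorem~\ref{thm:exact} and Lemma~\ref{lem:almost}~(4).

(4)$\Rightarrow$(3): By Remark~\ref{rem:standard}~(3), the scheme-theoretic closure of $U$ in the ambient affine scheme lies in $X$. So it equals $\cl U$.

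We turn to the last assertion. The chain condition is automatic if $X$ is quasi-compact or finite-dimensional. Let $X$ be locally noetherian and assume Ab4*, so that $X$ has a presentation $(A,I)$. If the chain condition fails, there is an infinite sequence of specializations $x_0\rightsquigarrow x_1\rightsquigarrow\cdots$ of distinct points. The closures of the $x_n$ form a locally finite family. Indeed, an open set meeting infinitely many of them contains all $x_n$, and so it is not noetherian.

Choose $f\in I$ with $f(x_0)\neq0$. Its germ at $x_n$ is nonzero. By Krull's intersection theorem, it remains nonzero in $B_n:=\cO_{X,x_n}/\km_{x_n}^{r_n}$ for some $r_n$. The scheme-theoretic image $Z_n$ of $\Spec B_n\to X$ is supported on the closure of $x_n$, and $f|_{Z_n}\neq0$ for all $n$. This contradicts Lemma~\ref{lem:almost}~(3).
\end{proof}

\begin{Theorem}\label{thm:support}
The supports $\{x\in X\mid\cP_x\neq0\}$ of the projective objects $\cP\in\QCoh X$ are exactly the pure open subsets of $X$.
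\end{Theorem}

\begin{proof}
A pure open subset is the support of a direct sum of objects from Lemma~\ref{lem:pure}~(2). Conversely, let $\cP$ be projective with support $S$.

We first show that $\km_x\cP_x=\cP_x$ implies $\cP_x=0$, by a variant of Bass' argument for projective modules. By Remark~\ref{rem:standard}~(2) and projectivity, $\cP_x$ is a direct summand of a direct sum $M$ of finitely generated $\cO_{X,x}$-modules. Let $t\in\cP_x$, and choose a finite subsum $M_0$ containing $t$. The composite $\theta\colon M_0\to M\to\cP_x\to M\to M_0$ fixes $t$ and has image in $\km_xM_0$. By Nakayama's lemma, $1-\theta$ is surjective. A surjective endomorphism of a finitely generated module is injective, so $t=0$.

For $x\in S$, there is therefore a morphism $\cP\to\kappa_x$ that is nonzero at $x$. By Lemma~\ref{lem:span}, every germ at $x$ of every sheaf lies in the image of a morphism from $\cP$. In particular, some $\cP\to\cO_X$ is surjective at $x$, and hence near $x$. So $S$ is open.

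The support of any sheaf is stable under specialization, so $\cl U\subset S$ for every quasi-compact open $U\subset S$. By the previous paragraph and Lemma~\ref{lem:efface}~(3), the pullback of $\cP$ to $\cl U$ is a projective generator of $\QCoh\cl U$. Theorem~\ref{thm:proj}, applied to $\cl U$, shows that $\cl U$ is affine.
\end{proof}

\begin{Corollary}\label{cor:noeth}
If $X$ is nonempty, connected, and locally noetherian, the following are equivalent:
\begin{enumerate}
\item Ab4* holds in $\QCoh X$.
\item There are enough projectives in $\QCoh X$.
\item There is a nonzero projective object in $\QCoh X$.
\item $H^1(X,\cF)=0$ for every $\cF\in\QCoh X$, that is, $\cO_X$ is projective.
\item Every irreducible component of $X$ is affine.
\end{enumerate}
\end{Corollary}

\begin{proof}
As a set, $\cl U$ is the union of the finitely many irreducible components that meet $U$. A noetherian scheme is affine if and only if its reduced irreducible components are (\cite[Exercises III.3.1 and III.3.2]{Har}). So (5) says that $X$ is pure, and Theorem~\ref{thm:proj} gives the equivalence of (1), (2), and (5).

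An open subset stable under specialization is a union of irreducible components. It is closed because the components are locally finite. Hence, by Theorem~\ref{thm:support}, the support of a nonzero projective object is all of $X$ and is pure. This proves (3)$\Rightarrow$(5). Under (5), it also shows that the object in Lemma~\ref{lem:pure}~(2), for nonempty $U$, is $\cO_X$. This proves (5)$\Rightarrow$(4), and (4)$\Rightarrow$(3) is clear.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Reduced schemes}

\begin{Example}
Take affine lines $L_n$, $n\in\mathbb Z$, over a field, and glue $1\in L_n$ to $0\in L_{n+1}$. The resulting scheme is connected, locally of finite type, and not affine. It satisfies all the conditions of Corollary~\ref{cor:noeth}.
\end{Example}

\begin{Example}\label{ex:val}
Order $\bigoplus_{n\geq0}\mathbb Z$ so that an element is positive when its first nonzero coordinate is. Let $(V,\km)$ be a valuation ring with this value group, and let $g_n\in V$ have the $n$th basis vector as its value. If the value of $f\in\km$ has its first nonzero coordinate in position $n$, then every power of $g_{n+1}$ divides $f$. So $(V,\km)$ satisfies \eqref{star}, and $X:=\Spec V\setminus\{\km\}$ is almost affine. In particular, $\QCoh X$ satisfies Ab4*.

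On the other hand, $X$ is irreducible, and it is the union of the strictly increasing sequence of open sets $D(g_n)$. So no nonempty open subset has affine closure. By Theorem~\ref{thm:support}, $\QCoh X$ has no nonzero projective object. Thus the phenomenon of \cite[Example~4.2]{Roo06} occurs for quasi-coherent sheaves on a separated integral scheme.
\end{Example}

\begin{Example}
Keep this notation, and glue two copies of $\Spec V$ along $X$. The result $X'$ is quasi-compact and integral, but not quasi-separated. A sheaf on $X'$ is a triple $(M_1,M_2,TM_1\cong TM_2)$ with $V$-modules $M_1$ and $M_2$. The exact functor sending it to $M_1$ is represented by $(V,L\cO_X,\cO_X\cong TL\cO_X)$, and likewise for $M_2$. Hence $\QCoh X'$ has a projective generator. So $X'$ satisfies (1) and (2) of Theorem~\ref{intro:proj}, but not (3) or (4).
\end{Example}

\subsection{Non-reduced schemes}

We show that each implication in Theorem~\ref{thm:exact} is strict.

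\begin{Setting}\label{set:ex}
Let $Y:=\bbN\times\bbN$, with rows $r_i:=\{i\}\times\bbN$. Put $\epsilon_y:=2^{-i-j-1}$ for $y=(i,j)$. For a field $k$, let
\[
C:=k[t^q\mid q\in\mathbb Q_{\geq0}]/(t),\qquad A:=\prod_{y\in Y}C,\qquad K:=\bigoplus_{y\in Y}C\subset A.
\]
We identify $Y$ with the set of isolated points $\Spec C\subset\Spec A$, and write $a_y\in C$ for the germ of a function $a$ at $y$. For $b\subset Y$ and $m\geq1$, let $g_{b,m}\in A$ have coordinate $1$ at $y\in b$ and coordinate $t^{\epsilon_y^m}$ at $y\notin b$. Then $g_{b',m'}$ divides $g_{b,m}$ if $b\subset b'$ and $m\leq m'$. Moreover $g_{b\cup b',m}\in(g_{b,m},g_{b',m})$, and
\begin{equation}\tag{$**$}\label{divis}
g_{b,m}\in g_{b,m+1}^nA+\bigoplus_{y\notin b}C\qquad\text{for all $n$.}
\end{equation}
Fix a family $B$ of infinite subsets covering $Y$. Let $I$ be generated by all $g_{b,m}$ with $b\in B$. Put
\[
X:=D(I),\qquad X_b:=\bigcup_mD(g_{b,m}),\qquad U_b:=D(g_{b,1}),\qquad f:=g_{\emptyset,1}\in I.
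\]
The $X_b$ with $b\in B$ cover $X$, and $X_b\cap Y=U_b\cap Y=b$. We record four facts.
\begin{enumerate}
\item \emph{$X$ satisfies \textup{(d)}.} A quasi-compact open $U\subset X$ lies in some $D(g_{b,m})$, where $b$ is a finite union of members of $B$. Its closure in $\Spec A$ is $\Spec A'$ for a quotient $A'$ of $A/\bigoplus_{y\notin b}C$. Applying \eqref{divis} to the finite unions containing $b$, we see that $(A',IA')$ satisfies \eqref{star}. So $\cl U=D(IA')$ is almost affine. In the same way, $(A/K,I(A/K))$ is a presentation of $X\cap\Spec(A/K)$.

\item For a sheaf $\cF$ on $X$, the subsheaf $K\cF$ is the direct sum of the skyscraper sheaves $\cF_y$, $y\in Y$. Its sections over quasi-compact open sets have finite support.

\item \emph{Extensions of $\cO_X$.} Let $\iota\colon Y\to X$ be the inclusion, and let $(\delta_b)$ be the basis of $C^{(B)}$. The sections of the $\cO_X$-module $\cH:=\iota_*(\cO_Y^{(B)})$ over $W$ are the maps $W\cap Y\to C^{(B)}$. This module need not be quasi-coherent, but its submodule $\cH_0$ associated with $K^{(B)}$ is. Let $n=(n_b)_{b\in B}$ be a family of maps $n_b\colon b\to C^{(B)}$ such that $n_b$ and $n_{b'}$ agree at almost all points of $b\cap b'$. Define $\cG_n\subset\cO_X\oplus\cH$ by
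\[
\cG_n|_{X_b}:=\cO_{X_b}\cdot(1,n_b)\oplus\cH_0|_{X_b}.
\]
These definitions agree on overlaps. The sheaf $\cG_n$ is quasi-coherent, and the first projection $\cG_n\to\cO_X$ is an epimorphism.

\item \emph{A common zero.} Assume that $B$ is infinite. Let \emph{most $b$} mean all but finitely many if $B$ is countable, and all but countably many otherwise. Call a function $u$ \emph{negligible} if, for most $b\in B$, we have $u_y=0$ for almost all $y\in b$. The negligible elements of $A$ form an ideal containing no power of $f$. Choose a prime $x\in D(f)$ containing this ideal. Then \emph{every negligible $u\in\Gamma(\cO_X)$ vanishes at $x$.}

Indeed, write $u=a/f^r$ on $D(f)$, with $a\in A$. For each $b$, the function $a-f^ru$ on the open subscheme $\Spec\prod_{y\in b}C\subset X$ is annihilated by some power $f^s$. If $y\in b$ satisfies $u_y=0$ and $s\epsilon_y\leq1/2$, then $t^{1/2}a_y=0$, and so $a_y^2=0$. Hence $a^2$ is negligible, and $a\in x$.
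\end{enumerate}
\end{Setting}

\begin{Example}[(b) does not imply (a)]
Let $B$ be the set of rows. Then $X$ is Lindel\"of and satisfies (d), so it satisfies (b). Every subset of $Y$ with at most one point in each row is locally finite in $X$. If $X$ had a presentation, Lemma~\ref{lem:almost}~(3) would therefore show that all elements of its ideal are negligible. These elements have no common zero, contrary to Setting~\ref{set:ex}~(4). In particular, $\QCoh X$ satisfies Ab4* but not Ab6.
\end{Example}

\begin{Example}[(c) does not imply (b)]
Let $B$ be an uncountable family whose members have pairwise finite intersections. Let $n_b$ be constant with value $\delta_b$, and put $\cG:=\cG_n$. A projective function $u$ lifts to a global section $(u,\mu)$ of $\cG$. For each $b$, we then have $\mu(y)=u_y\delta_b$ for almost all $y\in b$. Since $\mu$ involves only countably many $\delta_b$, the function $u$ is negligible. So (b) fails by Setting~\ref{set:ex}~(4).

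To prove (c), it suffices by Lemma~\ref{lem:suff} to lift $h\cdot\id_\cG$, for $h\in I$, along a given epimorphism $\cF\to\cG$. We have $\cG/K\cG=\cO_X/K\cO_X$. By Setting~\ref{set:ex}~(1) and Lemma~\ref{lem:almost}~(2), $h$ lifts to a global section $\bar s$ of $\cF/K\cF$. Lift $\bar s$ to $s_b\in\cF(U_b)$. After changing $s_b$ at finitely many points of $Y$, we may assume that it maps to $h\cdot(1,n_b)$. The vectors $(1,\delta_b)$ with $y\in b$ are part of a basis of $\cG_y$. So $h\cdot\id_{\cG_y}$ has a lift $\psi_y\colon\cG_y\to\cF_y$ sending each of them to $(s_b)_y$.

Together, $\bar s$ and the $\psi_y$ define a morphism of $\cO_X$-modules
\[
\cG\to(\cF/K\cF)\oplus\iota_*\iota^*\cF.
\]
By Setting~\ref{set:ex}~(2), $\cF$ embeds in the target, and $\cH_0$ is mapped into $K\cF$. The section $(1,n_b)$ is also mapped into $\cF$, because any lift of $\bar s$ over $D(g_{b,m})$ has the same germ as $s_b$ at almost all $y\in b$. The resulting morphism $\cG\to\cF$ lifts $h\cdot\id_\cG$, since it does so modulo $K$ and at every $y\in Y$.
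\end{Example}

\begin{Example}[(d) does not imply (c)]
Take an uncountable family of infinite subsets $c\subset\bbN$ with pairwise finite intersections. Let $B$ consist of the rows and the sets $c\times\bbN$. We know that (d) holds. Suppose that (c) holds, and take a projective epimorphism $p\colon\cE\to\cO_X$.

As before, $f$ lifts to a global section of $\cE/K\cE$. Lift this section to $s_b\in\cE(U_b)$ for each $b\in B$. Then $p(s_b)_y=f_y$ for almost all $y\in b$. For $b=c\times\bbN$ and $i\in c$, the sections $s_b$ and $s_{r_i}$ have the same germ at almost all points of $r_i$. Choose one such point $y(b,i)$. Let $n_b$ take the value $\delta_b$ at the points $y(b,i)$, $i\in c$, and the value $0$ elsewhere. Put $n_{r_i}:=0$. Distinct members of $B$ share only finitely many rows, so $\cG_n$ is defined.

Lift $p$ to $(p,\phi)\colon\cE\to\cG_n$. For $b=c\times\bbN$, the section $\phi(s_b)-p(s_b)n_b\in\cH_0(U_b)$ has finite support. So for almost all $i\in c$, the point $y=y(b,i)$ satisfies
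\[
\phi(s_{r_i})(y)=\phi(s_b)(y)=f_y\delta_b\neq0.
\]
The countably many vectors $\phi(s_{r_i})(y)$, with $i\in\bbN$ and $y\in r_i$, thus involve uncountably many $\delta_b$. This is a contradiction.
\end{Example}

\end{document}
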